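\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title{\textbf{Positive Charts by Rescaling Cox Coordinates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.5cm}
\begin{abstract}
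\noindent Calvo Cortes and Telen showed that every smooth projective toric variety has a positive chart. We give a short proof in which the only input from toric geometry is Cox's quotient presentation. The chart is a level set of homogeneous polynomials whose degrees form a basis of the class group, and the quotient map is inverted by rescaling coordinates. The same rescaling proves their conjecture on the ideal of the chart.
\end{abstract}

\section{Introduction}

A point of $\PP^d$ at which $h=u_0+\cdots+u_d$ does not vanish has exactly one coordinate vector with $h=1$. Starting from any coordinate vector $u$, one finds it by the rescaling
\[ u \,\longmapsto\, h(u)^{-1}\cdot u. \]
This identifies $\PP^d\setminus V(h)$ with the hyperplane $h=1$. It preserves nonnegativity, and substituting $u=(1,t_1,\ldots,t_d)$ parametrizes the hyperplane without minus signs. We show that the same argument works on every smooth projective toric variety.

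Let $\Sigma$ be the fan of such a variety $X_\Sigma$, of dimension $d\geq 1$, and let $n$ be its number of rays. Homogeneous coordinates on $X_\Sigma$ are provided by Cox's quotient map
\[ \pi\colon \C^n\setminus Z(\Sigma)\,\longrightarrow\, X_\Sigma, \]
and the nonnegative part of $X_\Sigma$ is $(X_\Sigma)_{\geq0}=\pi(\R^n_{\geq0}\setminus Z(\Sigma))$. Consider a rational map $\varphi=(r_1/s_1,\ldots,r_n/s_n)$, written in lowest terms in $\C[t_1,\ldots,t_d]$. We call it \emph{positive} if these $r_i$ and $s_i$ can be taken with nonnegative coefficients, and we set $\Newt(\varphi)=\sum_i(\Newt(r_i)+\Newt(s_i))$. Our aim is to reprove the following result.

\begin{theorem}[{Calvo Cortes and Telen \cite[Theorem 1.1]{CT}}]\label{thm:main}
Suppose that $P\subset\R^d$ is a smooth lattice polytope of dimension $d$, with normal fan $\Sigma$. Then one can find a closed subvariety $U\subset\C^n$, disjoint from $Z(\Sigma)$, and an affine open set $\cU\subset X_\Sigma$ with these properties:
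\begin{enumerate}
\item $\pi$ maps $U$ isomorphically onto $\cU$;
\item in the torus coordinates $t_1,\ldots,t_d$, the inverse of this isomorphism is a positive rational map $\varphi\colon\C^d\dashrightarrow U$, and $\Newt(\varphi)$ has normal fan $\Sigma$;
\item $\pi$ maps $U_{\geq0}=U\cap\R^n_{\geq0}$ onto $(X_\Sigma)_{\geq0}$.
\end{enumerate}
\end{theorem}

Such a variety $U$ is called a \emph{positive chart}. The fibers of $\pi$ are the orbits of a torus $(\C^*)^k$, where $k=n-d$. We replace the linear form $h$ by polynomials $h_1,\ldots,h_k$ such that $\lambda\in(\C^*)^k$ multiplies $h_j$ by $\lambda_j$. Wherever they are all nonzero, there is then exactly one way to rescale them all to $1$.

\begin{example}\label{ex:intro}
Let $P$ be the trapezoid with vertices $(0,0),(2,0),(1,1),(0,1)$. Its inner facet normals are $(1,0),(0,1),(-1,-1),(0,-1)$, and $Z(\Sigma)=V(u_1,u_3)\cup V(u_2,u_4)$. In suitable coordinates, the torus $(\C^*)^2$ acts by
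\[ \lambda\cdot u\,=\,\Big(\frac{\lambda_2}{\lambda_1}\,u_1,\ \frac{\lambda_1^2}{\lambda_2}\,u_2,\ \frac{\lambda_2}{\lambda_1}\,u_3,\ \frac{\lambda_1^3}{\lambda_2^2}\,u_4\Big). \]
This action multiplies the polynomials
\[ h_1=(u_1^2+u_3^2)\,u_4+(u_1+u_3)\,u_2,\qquad h_2=(u_1^3+u_3^3)\,u_4+(u_1^2+u_3^2)\,u_2 \]
by $\lambda_1$ and $\lambda_2$ respectively. The surface $h_1=h_2=1$ is a positive chart. Rescaling the point $(t_1,t_2,1,1)$ onto it gives
\[ \varphi\,=\,\Big(\frac{t_1f_1}{f_2},\ \frac{t_2f_2}{f_1^2},\ \frac{f_1}{f_2},\ \frac{f_2^2}{f_1^3}\Big),\qquad
\begin{aligned} f_1&=1+t_1^2+t_2+t_1t_2,\\ f_2&=1+t_1^3+t_2+t_1^2t_2.\end{aligned} \]
\end{example}

\paragraph{Related work.}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{CT}, which builds on Arkani-Hamed, He and Lam \cite[Sections 9.5 and 10]{AHL}. It uses toric resolution of singularities to find a smooth subcone of the nef cone, writes down $\varphi$, and defines $U$ as the closure of the image. It then compares the coordinate rings of $U$ and $\cU$, using very ampleness to decompose lattice points in large dilates of a polytope. Nonnegative boundary points are reached by a limit argument. Related charts for $g$-vector fans of algebras are studied in \cite{AFPST}.

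The formula for $\varphi$ and our Assumption \ref{as:basis} come from \cite{AHL,CT}, and the equations $h_j=1$ were found in \cite[Proposition 3.8]{CT} for the part of $U$ with nonzero coordinates. What we change is to take these equations as the definition of $U$ and to let the group action supply the inverse of $\pi$, boundary included. This removes the closure, the comparison of rings, very ampleness and the limits. A shear of a lattice basis replaces resolution of singularities. The rescaling also shows that the $h_j-1$ generate a prime ideal, which is \cite[Conjecture 3.11]{CT}.

Both devices are familiar elsewhere. The rescaling is an explicit case of the triviality of a universal torsor over an open set with trivial Picard group, which underlies the local description of torsors by Colliot-Th\'el\`ene and Sansuc \cite[\S2.3]{CS}. Bases of ample classes are also standard in that subject, see for instance \cite{Bourqui}. We prove what we need directly.

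\paragraph{Outline.}
Section \ref{sec:prelim} sets up Cox coordinates and proves two elementary facts about polytopes. Section \ref{sec:construct} proves Theorem \ref{thm:main} and then the conjecture. Section \ref{sec:examples} illustrates the choices made in the proof.

\section{Toric background}\label{sec:prelim}

Fix $P$ and $\Sigma$ as in Theorem \ref{thm:main}. Normal fans are inner normal fans. We use freely that $\Newt(fg)=\Newt(f)+\Newt(g)$, and that the normal fan of a Minkowski sum $\sum_j c_jP_j$ with all $c_j>0$ is the common refinement of the normal fans of the $P_j$.

Let $F$ be the $d\times n$ matrix whose columns $\rho_1,\ldots,\rho_n$ are the primitive ray generators of $\Sigma$. The class group is $\Cl=\Z^n/F^t\Z^d$. We write $[a]$ for the class of $a\in\Z^n$, and $e_1,\ldots,e_n$ for the standard basis of $\Z^n$. Smoothness says that the $\rho_i$ in a maximal cone $\sigma$ form a basis of $\Z^d$. So for each $a\in\Z^n$ there is a unique $m_\sigma(a)\in\Z^d$ such that
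\[ a^\sigma\,:=\,F^tm_\sigma(a)+a\quad\text{satisfies}\quad a^\sigma_i=0\ \text{ for all }\rho_i\in\sigma. \]
The map $a\mapsto a^\sigma$ is a linear projection onto a coordinate sublattice, with kernel $F^t\Z^d$. Hence $\Cl$ is free of rank $k=n-d\geq 1$, and each $a_i^\sigma$ is a linear function of $[a]$.

The ring $S=\C[u_1,\ldots,u_n]$ is graded by $\deg u^a=[a]$. The torus $G=\Hom(\Cl,\C^*)$ acts on $\C^n$ by $(g\cdot u)_i=g([e_i])\,u_i$, so that $h(g\cdot u)=g(\deg h)\,h(u)$ for homogeneous $h\in S$. A point $u$ lies outside $Z(\Sigma)$ if and only if some cone of $\Sigma$ contains every $\rho_i$ with $u_i=0$. The map $\pi$ is the geometric quotient of $\C^n\setminus Z(\Sigma)$ by $G$, see \cite[Theorem 2.1]{Cox} or \cite[Theorem 5.1.11]{CLS}. In particular:
\begin{itemize}
\item[(Q)] The fibers of $\pi$ are the $G$-orbits. If $W\subseteq\C^n\setminus Z(\Sigma)$ is open and $G$-stable, then $\pi(W)$ is open, and every $G$-invariant regular function on $W$ is the pullback of a regular function on $\pi(W)$.
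\end{itemize}
On dense tori, $\pi$ is the surjection $(\C^*)^n\to(\C^*)^d$, $u\mapsto t$, given by $t^m=u^{F^tm}$ for $m\in\Z^d$.

For a lattice polytope $Q\subset\R^d$, define $a(Q)\in\Z^n$ by $a(Q)_i=-\min_{m\in Q}\langle\rho_i,m\rangle$. The \emph{homogenization} of a nonzero Laurent polynomial $f=\sum_m c_mt^m$ with Newton polytope $Q$ is
\begin{equation}\label{eq:hom}
f^h(u)\,=\,u^{a(Q)}f(\pi(u))\,=\,\sum_m c_m\,u^{F^tm+a(Q)}\,\in\,S.
\end{equation}
It is homogeneous of degree $[a(Q)]$. Since $a(\cdot)$ is additive under Minkowski sums, we have $(fg)^h=f^hg^h$.

The next two lemmas are standard. One direction of the first is also used in the proof of \cite[Corollary 3.9]{CT}.

\begin{lemma}\label{lem:base}
If $Q=\Newt(f)$ has normal fan $\Sigma$, then $f^h$ vanishes on $Z(\Sigma)$. If in addition $f$ has nonnegative coefficients, then $f^h>0$ on $\R^n_{\geq0}\setminus Z(\Sigma)$.
\end{lemma}
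\begin{proof}
A term of \eqref{eq:hom} with $c_m\neq0$ is nonzero at $u$ exactly when $m$ lies on the $i$-th facet of $Q$ for every $i$ with $u_i=0$. Every nonempty face of $Q$ contains a vertex, and $c_m\neq0$ at vertices. So such a term exists if and only if these facets have a common point. This happens if and only if their normals lie in one cone of $\Sigma$, that is, $u\notin Z(\Sigma)$. Both claims follow.
\end{proof}

Call a class $[a]$ \emph{ample} if $a^\sigma_i>0$ for every maximal cone $\sigma$ and every $\rho_i\notin\sigma$. These are finitely many strict homogeneous linear inequalities on $\Cl$. The class $[a(P)]$ is ample, because $m_\sigma(a(P))$ is the vertex of $P$ with normal cone $\sigma$, and this vertex lies only on the facets with $\rho_i\in\sigma$.

\begin{lemma}\label{lem:ample}
If $[a]$ is ample, then $a=a(Q)$ for a lattice polytope $Q$ with normal fan $\Sigma$.
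\end{lemma}
\begin{proof}
Let $Q=\{m\in\R^d: F^tm+a\geq0\}$. The lattice point $m_\sigma(a)$ lies in $Q$, and the inequalities which are tight there are exactly those with $\rho_i\in\sigma$. It is therefore a vertex with normal cone $\sigma$. These cones cover $\R^d$, so $Q$ is bounded and has no other vertices. Each inequality is tight at some vertex, so $a(Q)=a$.
\end{proof}

\section{Constructing charts by rescaling}\label{sec:construct}

Let $f_1,\ldots,f_k\in\C[t_1^{\pm1},\ldots,t_d^{\pm1}]$ be nonzero, and put $P_j=\Newt(f_j)$, $a_j=a(P_j)$ and $h_j=f_j^h$. We build a chart under two assumptions, and afterwards show how to meet them.

\begin{assumption}\label{as:basis}
The classes $[a_1],\ldots,[a_k]$ form a basis of $\Cl$, and $P_1+\cdots+P_k$ has normal fan $\Sigma$.
\end{assumption}

\begin{assumption}\label{as:pos}
The $f_j$ have nonnegative coefficients and are pairwise coprime as Laurent polynomials.
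\end{assumption}

By Assumption \ref{as:basis}, there are unique $b_i\in\Z^d$ and $v_{ij}\in\Z$ with
\begin{equation}\label{eq:expand}
e_i\,=\,F^tb_i+\sum_{j=1}^k v_{ij}\,a_j,\qquad i=1,\ldots,n.
\end{equation}
The matrix $(v_{ij})$ has rank $k$, since the $[e_i]$ generate $\Cl$. The coordinates $\lambda_j=g([a_j])$ identify $G$ with $(\C^*)^k$, and in these coordinates
\[ (\lambda\cdot u)_i\,=\,u_i\prod_{j}\lambda_j^{v_{ij}},\qquad h_j(\lambda\cdot u)\,=\,\lambda_j\,h_j(u). \]
Define a closed set $U$ and a nonempty $G$-stable open set $W\supseteq U$ by
\[ U=\{u\in\C^n: h_1(u)=\cdots=h_k(u)=1\},\qquad W=\{u\in\C^n: h_1(u)\cdots h_k(u)\neq0\}. \]
For $u\in W$, the point $\lambda\cdot u$ lies in $U$ if and only if $\lambda_j=h_j(u)^{-1}$ for all $j$. Thus \emph{the orbit of $u$ meets $U$ in exactly one point} $\nu(u)$, whose coordinates are
\begin{equation}\label{eq:nu}
\nu_i(u)\,=\,u_i\prod_{j}h_j(u)^{-v_{ij}}.
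\end{equation}
If $u\in W\cap(\C^*)^n$ and $t=\pi(u)$, then $h_j(u)=u^{a_j}f_j(t)$, and \eqref{eq:expand} turns this into
\begin{equation}\label{eq:phi}
\nu_i(u)\,=\,u^{F^tb_i}\prod_j f_j(t)^{-v_{ij}}\,=\,t^{b_i}\prod_j f_j(t)^{-v_{ij}}.
\end{equation}

\begin{theorem}\label{thm:polys}
Under Assumptions \ref{as:basis} and \ref{as:pos}, $U$ is a positive chart of $X_\Sigma$, with $\cU=\pi(W)$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:base}, applied to $f_1\cdots f_k$, gives
\begin{equation}\label{eq:sandwich}
\R^n_{\geq0}\setminus Z(\Sigma)\,\subseteq\,W\,\subseteq\,\C^n\setminus Z(\Sigma).
\end{equation}
In particular, $U$ is disjoint from $Z(\Sigma)$.

\smallskip
\emph{Point 1.} The morphism $\nu\colon W\to U$ is constant on orbits. By (Q), the set $\cU$ is open and $\nu=\varphi\circ\pi$ for a morphism $\varphi\colon\cU\to U$. It sends each $p\in\cU$ to the unique point of $U\cap\pi^{-1}(p)$, so it is inverse to $\pi_{|U}$. It follows that $U$ is irreducible and that $\cU$ is affine.

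\smallskip
\emph{Point 2.} By \eqref{eq:phi}, we have $\varphi_i(t)=t^{b_i}\prod_jf_j(t)^{-v_{ij}}$. Write each $f_j$ as a Laurent monomial times a polynomial $\tilde f_j$ which no variable divides. Then $\varphi_i$ is a product of integer powers of $t_1,\ldots,t_d,\tilde f_1,\ldots,\tilde f_k$. These polynomials are pairwise coprime and have nonnegative coefficients. Separating positive from negative powers therefore puts $\varphi_i$ in lowest terms, and shows that $\varphi$ is positive. It also shows that $\Newt(\varphi)$ is a translate of $\sum_jc_jP_j$, with $c_j=\sum_i|v_{ij}|$. Every $c_j$ is positive because $(v_{ij})$ has rank $k$. So the normal fan is that of $\sum_jP_j$, namely $\Sigma$.

\smallskip
\emph{Point 3.} Let $u\in\R^n_{\geq0}\setminus Z(\Sigma)$. Each $h_j(u)$ is nonnegative, and it is nonzero by \eqref{eq:sandwich}. By \eqref{eq:nu}, we get $\nu(u)\in U_{\geq0}$, and $\pi(\nu(u))=\pi(u)$. Hence $(X_\Sigma)_{\geq0}\subseteq\pi(U_{\geq0})$. The reverse inclusion holds by definition.
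\end{proof}

\begin{proposition}\label{prop:exist}
Assumptions \ref{as:basis} and \ref{as:pos} hold for some choice of $f_1,\ldots,f_k$.
\end{proposition}
\begin{proof}
The ample class $[a(P)]$ is a positive multiple of a primitive class $\alpha_1$, which is again ample. Extend it to a basis $\alpha_1,\beta_2,\ldots,\beta_k$ of $\Cl$. For any integer $N$, the classes
\[ \alpha_1,\qquad\alpha_2=\beta_2+N\alpha_1,\qquad\ldots,\qquad\alpha_k=\beta_k+N\alpha_1 \]
also form a basis. For large $N$ they are all ample, since the finitely many linear forms defining ampleness are positive on $\alpha_1$. Lemma \ref{lem:ample} gives lattice polytopes $P_j$ with normal fan $\Sigma$ and $[a(P_j)]=\alpha_j$. Any $f_1,\ldots,f_k$ with these Newton polytopes satisfy Assumption \ref{as:basis}.

We choose the $f_j$ one at a time. Fix a vertex $w$ of $P_j$ and consider the candidates
\[ c\,t^w+\sum_{m\text{ vertex of }P_j}t^m,\qquad c=0,1,2,\ldots \]
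They have nonnegative coefficients and Newton polytope $P_j$. The difference of two distinct candidates is a unit, so each irreducible factor of $f_1\cdots f_{j-1}$ divides at most one candidate. Some candidate is therefore coprime to $f_1\cdots f_{j-1}$, and we take it as $f_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:polys} to the polynomials from Proposition \ref{prop:exist}.
\end{proof}

Nothing from here on is needed for Theorem \ref{thm:main}. We first use the rescaling to determine the ideal of the chart.

\begin{corollary}\label{cor:prime}
Under Assumption \ref{as:basis} alone, the ideal $I=\langle h_1-1,\ldots,h_k-1\rangle\subset S$ is prime. It consists of all polynomial relations among the functions $\varphi_i=t^{b_i}\prod_jf_j^{-v_{ij}}$.
\end{corollary}
\begin{proof}
Consider $\nu^*\colon S\to S[(h_1\cdots h_k)^{-1}]$, $u_i\mapsto\nu_i$. It sends each $h_j$ to $1$, so $I\subseteq\ker\nu^*$. The quotient map $S\to S/I$ extends to the localization, and by \eqref{eq:nu} the extension sends $\nu_i$ to the class of $u_i$. So the quotient map factors through $\nu^*$, and $\ker\nu^*\subseteq I$. Thus $I$ is the kernel of a map to a domain. The second claim follows from \eqref{eq:phi}.
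\end{proof}

The vectors $(b_i,v_{i1},\ldots,v_{ik})$ are the rows of the inverse of the matrix $M$ used in \cite{CT}, so the $\varphi_i$ are the functions considered there. The proof of Corollary \ref{cor:prime} needs only that the $[a_j]$ form a basis, which is the unimodularity of $M$. It therefore establishes \cite[Conjecture 3.11]{CT}.

\section{Examples}\label{sec:examples}

We carry out Proposition \ref{prop:exist} for the trapezoid, and then explain the role of coprimality.

\begin{example}
In Example \ref{ex:intro}, write $(p,q)$ for the class of $(0,0,p,q)$. It is ample if and only if $p>q>0$. The class $[a(P)]=(2,1)$ is primitive, so it equals $\alpha_1$. Taking $\beta_2=(1,0)$ and $N=1$ gives $\alpha_2=(3,1)$. Then $P_1=P$, and $P_2$ has vertices $(0,0),(3,0),(2,1),(0,1)$. The candidates with $c=0$ are the polynomials $f_1,f_2$ of Example \ref{ex:intro}, which are coprime. Equation \eqref{eq:expand} reads
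\[ e_1=F^t\tbinom10-a_1+a_2,\quad e_2=F^t\tbinom01+2a_1-a_2,\quad e_3=-a_1+a_2,\quad e_4=3a_1-2a_2. \]
This gives the action and the map $\varphi$ displayed there, with $\Newt(\varphi)=(1,1)+7P_1+5P_2$.
\end{example}

Coprimality is not assumed in \cite[Theorem 3.7]{CT}. We used it only to put $\varphi$ in lowest terms, so points 1 and 3 and the subtraction-free formula \eqref{eq:phi} hold without it. So does the claim about the normal fan. Indeed, if $q$ is an irreducible Laurent polynomial dividing $f_1\cdots f_k$, then $\ord_q\varphi_i=-\sum_jv_{ij}\ord_qf_j$ is nonzero for some $i$, because $(v_{ij})$ has rank $k$. Hence $\prod_ir_is_i$ and $\prod_jf_j$ have the same irreducible factors as Laurent polynomials, and their Newton polytopes have the same normal fan. This recovers the three numbered assertions of \cite[Theorem 3.7]{CT}. Positivity \emph{in lowest terms}, however, can be destroyed by a common factor.

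\begin{example}
Let $X_\Sigma=\PP^1\times\PP^1$, with rays $(1,0),(0,1),(-1,0),(0,-1)$. The polynomials $f_1=1+t_1$ and $f_2=(1+t_1^3)(1+t_2)$ have nonnegative coefficients and satisfy Assumption \ref{as:basis}, with $a_1=e_3$ and $a_2=3e_3+e_4$. From $e_4=a_2-3a_1$ we get
\[ \varphi_4\,=\,\frac{f_1^3}{f_2}\,=\,\frac{(1+t_1)^2}{(1-t_1+t_1^2)(1+t_2)}. \]
The reduced denominator has coefficients of both signs. The choice of $c$ in Proposition \ref{prop:exist} is there to prevent such cancellation.
\end{example}

\small
\begin{thebibliography}{AFPST25}

\bibitem[AFPST25]{AFPST}
N.~Arkani-Hamed, H.~Frost, P.-G.~Plamondon, G.~Salvatori and H.~Thomas.
Configuration spaces of finite representation type algebras.
arXiv:2512.24870.

\bibitem[AHL21]{AHL}
N.~Arkani-Hamed, S.~He and T.~Lam.
Stringy canonical forms.
\emph{J. High Energy Phys.} 02 (2021), 069. arXiv:1912.08707.

\bibitem[Bou11]{Bourqui}
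D.~Bourqui.
Asymptotic behaviour of rational curves.
arXiv:1107.3824.

\bibitem[CCT26]{CT}
V.~Calvo Cortes and S.~Telen.
Positive charts of toric varieties.
arXiv preprint, February 2026.

\bibitem[CTS87]{CS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc.
La descente sur les vari\'et\'es rationnelles, II.
\emph{Duke Math. J.} 54 (1987), 375--492.

\bibitem[Cox95]{Cox}
D.~A.~Cox.
The homogeneous coordinate ring of a toric variety.
\emph{J. Algebraic Geom.} 4 (1995), 17--50.

\bibitem[CLS11]{CLS}
D.~A.~Cox, J.~B.~Little and H.~K.~Schenck.
\emph{Toric Varieties}.
Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\end{thebibliography}
\end{document}
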